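\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Sym{Sym}
\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}}
\def\bF{{\mathbf{F}}} \def\bR{{\mathbf{R}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Tight spherical $5$-designs]{Tight spherical $5$-designs \\ and residues of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the absolute bound $d(d+1)/2$ for the number of equiangular lines in $\bR^d$ is not attained in a new infinite family of dimensions, beginning with $d=1087$. This extends theorems of Bannai, Munemasa and Venkov, and of Nebe and Venkov. Along the way, we show that for $d>3$ every system of lines attaining the bound can be rotated into $\bQ^d$.
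\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

A system of equiangular lines in $\bR^d$ has at most $d(d+1)/2$ members. If equality holds and $d>3$, then
\[
	d=(2m+1)^2-2
\]
for a positive integer $m$, and the common angle has cosine $1/(2m+1)$, see \cite{LemmensSeidel73}. The unit vectors on such a system of lines form a \emph{tight spherical $5$-design}, and all tight $5$-designs arise in this way \cite{DGS77}. By the work of Bannai and Damerell \cite{BannaiDamerell79,BannaiDamerell80}, the existence problem for tight spherical designs is open only in strengths $4$, $5$ and $7$, and the first two cases are equivalent.

Tight $5$-designs are known for $m=1$ and $m=2$. They come from the $28$ lines in $\bR^7$ and the $276$ lines in $\bR^{23}$. The case $m=3$ was excluded by Makhnev \cite{Makhnev02} and by Bannai, Munemasa and Venkov \cite{BMV05}, who also excluded infinitely many even $m$. The strongest general result known to us is due to Nebe and Venkov \cite{NebeVenkov13}. They prove that there is no tight $5$-design with parameter $m$ if
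\begin{enumerate}
\item[(N1)] $m$ is even and $m\not\equiv 2 \bmod 3$,
\item[(N2)] $m$ is not divisible by $8$,
\item[(N3)] $m(m+1)$ is not divisible by the square of an odd prime.
\end{enumerate}
Our main result weakens both (N2) and (N3).

\begin{bigthm}\label{bigthm:nonexistence}
Let $m$ be a positive even integer, not divisible by $64$. Assume that $m(m+1)$ is not divisible by the square of a prime $p\equiv 3\bmod 4$, and that either
\begin{enumerate}
\item $m\equiv 1 \bmod 3$, or
\item $m\equiv 0\bmod 3$, and $m(m+1)$ is not divisible by the square of a prime $p\equiv 5 \bmod 12$.
\end{enumerate}
Then there is no tight spherical $5$-design in dimension $d=(2m+1)^2-2$. Equivalently, $\bR^d$ does not contain $d(d+1)/2$ equiangular lines.
\end{bigthm}

The first values of $m$ covered by Theorem \ref{bigthm:nonexistence} but not by (N1)--(N3) are
\[
	16,\ 40,\ 88,\ 96,\ 100,\ 112,\ 124,
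\]
and the first two correspond to $d=1087$ and $d=6559$. The density of the set of excluded $m$ grows from about $0.17$ to about $0.24$, see Remark \ref{rmk:density}.

The theorem does not complete the classification. In particular, it excludes no odd $m$, and it leaves open the case $m=5$, $d=119$.

Through the usual correspondence with regular two-graphs, we obtain the following consequence.

\begin{corollary*}
For $m$ as in Theorem \ref{bigthm:nonexistence} there is no strongly regular graph with parameters
\begin{align*}
	v&=(2m+1)^2(2m^2+2m-1), & k&=2m^3(2m+3),\\
	\lambda&=m(2m-1)(m^2+m-1), & \mu&=m^3(2m+3).
\end{align*}
\end{corollary*}

\subsection{The rational quadratic space of a tight design}\label{intro:space}

Let $m$ be any positive integer and $d=(2m+1)^2-2$. We call a set $X$ of $d(d+1)/2$ vectors in $\bR^d$ a \emph{tight system} with parameter $m$ if
\[
	(x,x)=2m+1,\qquad (x,y)=\pm 1
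\]
for all distinct $x,y\in X$. A tight $5$-design in dimension $d$ gives a tight system, by choosing a vector of the right length on each line. The $\bQ$-span $V$ of $X$ is a positive definite quadratic space over $\bQ$. Theorem \ref{bigthm:nonexistence} is a consequence of the following description of this space.

\begin{bigthm}\label{bigthm:space}
Let $X$ be a tight system with parameter $m$, and let $\delta$ be the squarefree positive integer representing the determinant of $V$. Then
\begin{enumerate}
\item $V$ is isometric to the $d$-dimensional form $\langle \delta,\ldots,\delta\rangle$,
\item if a prime $p\geq 5$ divides $\delta$, then $p^2$ divides $m(m+1)$,
\item if $3$ divides $\delta$ and $9$ does not divide $m(m+1)$, then $\delta/3\equiv m-1 \bmod 3$,
\item if $64$ does not divide $m(m+1)$, then $\delta\equiv 2m-1 \bmod 4$.
\end{enumerate}
\end{bigthm}

The first assertion needs no hypothesis on $m$. It implies that, after a rotation, all the lines are spanned by vectors in $\bZ^d$. The two known tight systems have $(m,\delta)=(1,1)$ and $(m,\delta)=(2,3)$.

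\subsection{Strategy of proof}

As in \cite{BMV05} and \cite{NebeVenkov13}, we study the lattice $\Lambda$ generated by $X$. We take from these papers the method, due to Venkov, of summing an integer-valued polynomial in $(x,v)$ over $x\in X$, in order to restrict the norm of a vector $v$ of the dual lattice. Under (N2) and (N3) this pins down $\Lambda^\vee/\Lambda$, and one concludes with Milgram's formula.

Without these conditions the moments leave many possibilities for $\Lambda^\vee/\Lambda$. We work instead with the invariants of the rational space $V$.

The tensors $x\otimes x$ form a basis of $\Sym^2V$ with a known Gram matrix. This gives an identity in the Witt group of $\bQ$, in the spirit of the theorem of Bruck and Ryser \cite{BruckRyser49}. Its residues determine $V$ in terms of $\delta$ at every odd prime, however often that prime divides $m(m+1)$. Reciprocity then determines $V$ at the prime $2$. This is done in \S~\ref{sec:witt}.

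It remains to restrict $\delta$. The odd primes are treated in \S~\ref{sec:odd}. At the prime $2$ we sum the polynomial $(t^2-1)(t^2-9)$, for vectors $v$ whose inner products with $X$ are all odd. This shows that the orthogonal complement of a vector of $X$ in $\bZ_2\otimes\Lambda$ is a sum of scaled even unimodular planes. We do not determine the scales, but they do not affect $\delta$ modulo $4$. See \S~\ref{sec:two}.

\section{Conventions}

A \emph{space} is a finite-dimensional vector space with a non-degenerate symmetric bilinear form. The \emph{norm} of a vector $v$ is $(v,v)$. We write $\langle c_1,\ldots,c_r\rangle$ for a diagonal form, $\langle c\rangle^r$ for the orthogonal sum of $r$ copies of $\langle c\rangle$, and $L(c)$ for the space or lattice $L$ with its form multiplied by $c$. The dual of a lattice $L$ is denoted by $L^\vee$. A $\bZ_2$-lattice is \emph{even} if all its norms lie in $2\bZ_2$.

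Throughout, $m$ is a positive integer and
\[
	a=2m+1,\qquad b=\frac{m(m+1)}2,\qquad d=a^2-2,\qquad n=\frac{d(d+1)}2.
\]
These satisfy
\begin{equation}\label{eq:parameters}
	a^2=8b+1,\qquad d=8b-1,\qquad n=4bd,\qquad n+8b=4a^2b.
\end{equation}
In \S\S~\ref{sec:square}--\ref{sec:two} we fix a tight system $X$ with parameter $m$. We denote by $V$ its $\bQ$-span, by $\Lambda$ its $\bZ$-span, and by $\delta$ the squarefree integer representing $\det V$. We write $\Lambda_p$ for $\bZ_p\otimes\Lambda$.

\section{The symmetric square}\label{sec:square}

The results of this section are classical \cite{LemmensSeidel73,DGS77}. We include the short proofs to fix the constants.

For a space $W$ we denote by $\Sym^2W$ the space of symmetric tensors in $W\otimes W$, with the restriction of the form $(u\otimes v,u'\otimes v')=(u,u')(v,v')$. Let $I$ be the identity matrix and $J$ the all-one matrix of order $n$.

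\begin{lemma}\label{lemma:basis}
The space $V$ has dimension $d$. The tensors $x\otimes x$ with $x\in X$ form a basis of $\Sym^2V$, with Gram matrix $8bI+J$.
\end{lemma}

\begin{proof}
The dimension of $V$ is the rank of the Gram matrix of $X$, which is at most $d$. Hence $\dim\Sym^2V\leq n$. The Gram matrix of the $n$ tensors $x\otimes x$ has entries $(x,y)^2$, so it equals $(a^2-1)I+J=8bI+J$. This matrix is invertible, and both inequalities must be equalities.
\end{proof}

\begin{lemma}\label{lemma:moments}
Let $K$ be a field containing $\bQ$, and let $v\in K\otimes V$ have norm $M$. Then
\[
	\sum_{x\in X}(x,v)^2=4abM,\qquad \sum_{x\in X}(x,v)^4=12bM^2.
\]
\end{lemma}

\begin{proof}
Let $E\in\Sym^2V$ be the tensor with $(E,w\otimes w)=(w,w)$ for all $w\in V$. For every $y\in X$ we have
\[
	\sum_{x\in X}(x\otimes x,y\otimes y)=n+8b=4ab\,(E,y\otimes y).
\]
By Lemma \ref{lemma:basis} it follows that $\sum_x x\otimes x=4abE$. Pairing with $v\otimes v$ gives the first formula.

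Let $s\in K^X$ be the column vector with entries $(x\otimes x,v\otimes v)=(x,v)^2$. Since the $x\otimes x$ form a basis, the norm $M^2$ of $v\otimes v$ equals $s^{\mathrm T}(8bI+J)^{-1}s$. Inverting the matrix and using \eqref{eq:parameters}, we find
\[
	8bM^2=\sum_{x}s_x^2-\frac{1}{n+8b}\Big(\sum_x s_x\Big)^2=\sum_{x}(x,v)^4-4bM^2,
\]
which is the second formula.
\end{proof}

\section{The Witt class of a tight system}\label{sec:witt}

\subsection{Residues}
Let $p$ be an odd prime. Every space $W$ over $\bQ_p$ can be written as $W_0\perp W_1(p)$, where $W_0$ and $W_1$ are diagonal forms with entries in $\bZ_p^\times$. Denote their reductions modulo $p$ by $\overline W_0$ and $\overline W_1$. We will use the following two facts:
\begin{enumerate}
\item the rule $[W]\mapsto[\overline W_1]$ is a well-defined homomorphism of Witt groups $\partial_p\colon \mathrm W(\bQ_p)\to \mathrm W(\bF_p)$,
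\item $W$ contains a unimodular $\bZ_p$-lattice if and only if $\partial_p[W]=0$.
\end{enumerate}
See \cite[Ch.~5 and 6]{Scharlau85}, or \cite[\S~4]{BayerTaelman20} for a version with a group action. For a space $W$ over $\bQ$ we write $\partial_p[W]$ for $\partial_p[\bQ_p\otimes W]$.

\begin{proposition}\label{prop:square-detects}
Let $W$ be a positive definite space over $\bQ$ of odd dimension $r$, whose determinant is a square. If $\partial_p[\Sym^2W]=0$ for all odd primes $p$, then $W\cong\langle1\rangle^r$.
\end{proposition}

\begin{proof}
Let $p$ be an odd prime, and write $\bQ_p\otimes W=W_0\perp W_1(p)$ as above. Since $\det W$ is a square, $\dim W_1$ is even, and hence $\dim W_0$ is odd.

The symmetric square of $\langle c_1,\ldots,c_r\rangle$ is the diagonal form with entries $c_i^2$ and $2c_ic_j$ for $i<j$. The entries of odd valuation are those in which one $c_i$ comes from $W_0$ and the other from $W_1(p)$. Therefore
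\[
	0=\partial_p[\Sym^2W]=[\langle2\rangle\otimes\overline W_0\otimes\overline W_1].
\]
An odd-dimensional form over $\bF_p$ is Witt equivalent to a one-dimensional form, so its class is a unit in the Witt ring. It follows that $\partial_p[W]=[\overline W_1]=0$.

Thus $\bQ_p\otimes W$ contains a unimodular lattice, and its Hasse invariant is trivial. The Hasse invariant at the real place is trivial as well, and by Hilbert reciprocity so is the one at $2$. The proposition now follows from the Hasse--Minkowski theorem.
\end{proof}

\subsection{Application to tight systems}

\begin{lemma}\label{lemma:witt-class}
In $\mathrm W(\bQ)$ we have $[\Sym^2V]=[\langle1\rangle^n]+[\langle1,-2\rangle]$.
\end{lemma}

\begin{proof}
Let $A\subset\langle1\rangle^n$ be the subspace of vectors with coordinate sum zero. Splitting off the all-one vector from the forms with Gram matrices $8bI+J$ and $8bI$ gives
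\[
	\Sym^2V\cong A(8b)\perp\langle n(n+8b)\rangle,\qquad
	\langle 8b\rangle^n\cong A(8b)\perp\langle 8bn\rangle.
\]
By \eqref{eq:parameters} we have $n(n+8b)=(4ab)^2d$ and $8bn=(4b)^2\cdot2d$. Hence
\[
	[\Sym^2V]=[\langle 8b\rangle^n]+[\langle d,-2d\rangle].
\]
Since $n$ is divisible by $4$, the four squares theorem and quaternion multiplication show that $\langle 8b\rangle^n\cong\langle1\rangle^n$. The form $\langle1,-2\rangle$ represents $d=a^2-2$, and so it is isometric to $\langle d,-2d\rangle$.
\end{proof}

\begin{corollary}\label{cor:similar}
$V\cong\langle\delta\rangle^d$.
\end{corollary}

\begin{proof}
The space $W:=V(\delta)$ is positive definite of odd dimension $d$, and its determinant $\delta^{d+1}$ is a square. We have $\Sym^2W=(\Sym^2V)(\delta^2)\cong\Sym^2V$. By Lemma \ref{lemma:witt-class} the residues of this space vanish at all odd primes. Proposition \ref{prop:square-detects} gives $W\cong\langle1\rangle^d$.
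\end{proof}

\section{The lattice at odd primes}\label{sec:odd}

The integrality conditions in this section are those used in \cite{BMV05,NebeVenkov13}. We express them in terms of $\delta$, and at the prime $3$ we combine them with Corollary~\ref{cor:similar}.

Let $p$ be an odd prime. Then $\Lambda_p$ has an orthogonal basis $e_1,\ldots,e_d$, and the vectors $e_i/(e_i,e_i)$ form a basis of $\Lambda_p^\vee$. The product of the $(e_i,e_i)$ equals $\delta$ up to a square in $\bQ_p^\times$.

\begin{proposition}\label{prop:at-p}
If $p\geq5$ divides $\delta$, then $p^2$ divides $b$.
\end{proposition}

\begin{proof}
Some $(e_i,e_i)$ is divisible by $p$. The vector $v=e_i/(e_i,e_i)$ lies in $\Lambda_p^\vee$, and its norm $M$ satisfies $\ord_pM\leq-1$. By Lemma \ref{lemma:moments} we have $12bM^2\in\bZ_p$.
\end{proof}

\begin{lemma}\label{lemma:three}
Assume that $9$ does not divide $b$. Let $v\in\Lambda_3^\vee$ have norm $M\notin\bZ_3$. Then $3M\in\bZ_3$ and $3M\equiv a\bmod 3$.
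\end{lemma}

\begin{proof}
For $t\in\bZ_3$ we have $t^4-t^2\in3\bZ_3$. Taking $t=(x,v)$ and summing over $x\in X$, we obtain from Lemma \ref{lemma:moments} that
\[
	4bM(3M-a)\in3\bZ_3.
\]
If $\ord_3M\leq-2$, then the left-hand side has valuation $\ord_3b+2\ord_3M+1<0$, a contradiction. Hence $\ord_3M=-1$, and then $\ord_3(3M-a)\geq2-\ord_3b\geq1$.
\end{proof}

\begin{proposition}\label{prop:at-3}
If $3$ divides $\delta$ and $9$ does not divide $b$, then $\delta/3\equiv-a\bmod3$.
\end{proposition}

\begin{proof}
Lemma \ref{lemma:three}, applied to the dual basis, shows that no $(e_i,e_i)$ is divisible by $9$. Order the basis so that $e_1,\ldots,e_r$ have norms $3u_1,\ldots,3u_r$ with $u_i\in\bZ_3^\times$, and the other basis vectors have unit norm. Since $3$ divides $\delta$, the number $r$ is odd.

For $c_1,\ldots,c_r\in\bZ_3$ the vector $\frac13\sum_{i\leq r} c_ie_i$ lies in $\Lambda_3^\vee$, and its norm $M$ satisfies $3M=\sum u_ic_i^2$. By Lemma \ref{lemma:three}, every non-zero value of the form $\langle \bar u_1,\ldots,\bar u_r\rangle$ over $\bF_3$ is equal to $\bar a$. A non-degenerate binary form over $\bF_3$ represents both $1$ and $-1$, so we must have $r=1$. Thus $\partial_3[V]=[\langle\bar a\rangle]$.

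On the other hand, Corollary \ref{cor:similar} gives $\partial_3[V]=d\,[\langle\delta/3\rangle]$. The group $\mathrm W(\bF_3)$ is cyclic of order $4$, and $d\equiv-1\bmod4$, so this class equals $[\langle-\delta/3\rangle]$. Since $\langle1\rangle$ and $\langle-1\rangle$ have different classes in $\mathrm W(\bF_3)$, we conclude that $a\equiv-\delta/3\bmod3$.
\end{proof}

\section{The lattice at the prime \texorpdfstring{$2$}{2}}\label{sec:two}

\subsection{Determinants modulo $4$}

\begin{lemma}\label{lemma:det-mod-4}
Let $U$ be an even $\bZ_2$-lattice of rank $2g$, and assume that all vectors of $U^\vee$ have norm in $\bZ_2$. Then $\det U=4^su$ for an integer $s\geq0$ and a unit $u\equiv(-1)^g\bmod4$.
\end{lemma}

\begin{proof}
Every integral $\bZ_2$-lattice is an orthogonal sum of lattices $\langle c\rangle$ of rank one and lattices $P(2^k)$, with $k\geq0$ and $P$ even unimodular of rank two, see \cite[Ch.~8, \S~4]{Cassels78}. If $\langle c\rangle$ were a summand of $U$, then $\langle1/c\rangle$ would be a summand of $U^\vee$. The hypotheses would give both $c\in2\bZ_2$ and $1/c\in\bZ_2$, which is impossible.

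Hence $U$ is a sum of $g$ lattices of the form $P(2^k)$. The Gram matrix of $P$ has even diagonal entries and a unit off the diagonal, so $\det P\equiv-1\bmod4$. Since $\det P(2^k)=4^k\det P$, the lemma follows.
\end{proof}

\subsection{The complement of a vector of $X$}
Fix $x_0\in X$. Changing the signs of the other vectors does not affect $\Lambda$, so we may assume that $(x_0,x)=1$ for all $x\neq x_0$ in $X$. The norm $a$ of $x_0$ is a unit in $\bZ_2$, hence
\[
	\Lambda_2=\bZ_2x_0\perp\Lambda',
\]
where $\Lambda'$ is generated by the vectors $x':=x-x_0/a$ with $x\neq x_0$. For distinct $x,y\in X\setminus\{x_0\}$ we have
\[
	(x',x')=a-\frac1a=\frac{8b}a\in4\bZ_2,\qquad (x',y')=\pm1-\frac1a\in2\bZ_2.
\]
It follows that $U:=\Lambda'(1/2)$ is an even $\bZ_2$-lattice of rank $d-1$.

\begin{proposition}\label{prop:dual-norms}
If $j$ is the norm of a vector of $U^\vee$, then $bj(3j-2a)\in8\bZ_2$.
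\end{proposition}

\begin{proof}
Let $u\in U^\vee$ be such a vector. In terms of the form on $\Lambda_2$, this means that $(u,\Lambda')\subset2\bZ_2$ and $(u,u)=2j$. Put $v:=x_0+u$. Then $v$ has norm $M=a+2j$, and its inner products
\[
	(x_0,v)=a,\qquad (x,v)=1+(x',u)\quad(x\neq x_0)
\]
with the vectors of $X$ are all units in $\bZ_2$.

If $t$ is a unit in $\bZ_2$, then $t^2=1+8s$ for some $s\in\bZ_2$, and
\[
	(t^2-1)(t^2-9)=64s(s-1)\in128\bZ_2.
\]
We take $t=(x,v)$ and sum over $X$. By Lemma \ref{lemma:moments} and \eqref{eq:parameters} the sum equals
\begin{align*}
	12bM^2-40abM+9n
	&=4b\,(3M^2-10aM+9d)\\
	&=4b\,(2a^2-18+12j^2-8aj)\\
	&=64b(b-1)+16bj(3j-2a).
\end{align*}
The first term in the last line is divisible by $128$, and therefore so is the second.
\end{proof}

\begin{corollary}\label{cor:at-2}
If $32$ does not divide $b$, then $\delta\equiv-a\bmod4$.
\end{corollary}

\begin{proof}
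Suppose that a vector of $U^\vee$ has norm $j\notin\bZ_2$. Then $3j-2a$ has the same valuation as $j$, and Proposition \ref{prop:dual-norms} gives
\[
	\ord_2b\geq3-2\ord_2j\geq5,
\]
contrary to the hypothesis. So Lemma \ref{lemma:det-mod-4} applies to $U$, with $g=(d-1)/2=4b-1$. Since $g$ is odd, we find $\det U=4^su$ with $u\equiv-1\bmod4$, and
\[
	\det\Lambda_2=a\cdot2^{d-1}\det U=4^{g+s}au.
\]
Hence $\delta$ and $au$ have the same class in $\bQ_2^\times/(\bQ_2^\times)^2$. As $\delta$ is squarefree, it is odd and congruent to $au$ modulo $8$.
\end{proof}

\section{Non-existence of tight designs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{bigthm:space}]
Assertion (i) is Corollary \ref{cor:similar}. Since $m(m+1)=2b$, assertion (ii) is Proposition \ref{prop:at-p}. Assertions (iii) and (iv) follow from Proposition \ref{prop:at-3} and Corollary \ref{cor:at-2}, because $-a=-2m-1$ is congruent to $m-1$ modulo $3$ and to $2m-1$ modulo~$4$.
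\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm:nonexistence}]
Assume that there is a tight system with parameter $m$, and let $\delta$ be as in Theorem \ref{bigthm:space}.

\medskip\noindent
\emph{The prime $2$}. Since $m$ is even and not divisible by $64$, the product $m(m+1)$ is not divisible by $64$. Theorem \ref{bigthm:space}(iv) gives $\delta\equiv3\bmod4$. As $\delta$ is positive, it has a prime factor congruent to $3$ modulo $4$.

\medskip\noindent
\emph{The primes $p\geq5$}. By Theorem \ref{bigthm:space}(ii) and the hypothesis on $m(m+1)$, every prime factor $p\geq5$ of $\delta$ satisfies $p\equiv1\bmod4$. Hence $3$ divides $\delta$. If $m\equiv0\bmod3$, then the primes $p\equiv5\bmod12$ are excluded as well, so that in this case all prime factors of $\delta/3$ are congruent to $1$ modulo $12$.

\medskip\noindent
\emph{The prime $3$}. By hypothesis $9$ does not divide $m(m+1)$, so Theorem \ref{bigthm:space}(iii) gives $\delta/3\equiv m-1\bmod3$. If $m\equiv1\bmod3$, then this contradicts the fact that $\delta$ is squarefree. If $m\equiv0\bmod3$, then it contradicts $\delta/3\equiv1\bmod12$.
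\end{proof}

\begin{proof}[Proof of the Corollary]
A graph with the given parameters has $v=n-1$ and $k=2\mu$, and its restricted eigenvalues are $m$ and $-m^2(2m+3)$. Add an isolated vertex. By \cite[\S~10.3]{BrouwerHaemers12}, the Seidel matrix $S$ of the resulting graph has only the two eigenvalues
\[
	-1-2m=-a,\qquad -1+2m^2(2m+3)=4ab-a.
\]
The matrix $aI+S$ is therefore positive semidefinite, and its trace shows that it has rank $na/(4ab)=d$. So it is the Gram matrix of $n$ vectors spanning equiangular lines in $\bR^d$, contradicting Theorem \ref{bigthm:nonexistence}.
\end{proof}

\begin{remark}\label{rmk:density}
For a prime $p$, the condition $p^2\mid m(m+1)$ picks out two residue classes modulo $p^2$. The number of $m\leq x$ that satisfy it for some $p>y$ is at most $2(x+1)\sum_{p>y}p^{-2}$. By the Chinese remainder theorem, the set of $m$ in Theorem \ref{bigthm:nonexistence} therefore has density
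\[
	\frac{31}{64}\,\Bigg(\frac13+\frac29\prod_{p\equiv5\bmod12}\Big(1-\frac2{p^2}\Big)\Bigg)
	\prod_{\substack{p\equiv3\bmod4\\ p\geq7}}\Big(1-\frac2{p^2}\Big)\approx0.24.
\]
The subset defined by (N1)--(N3) has density $\frac38\cdot\frac59\prod_{p\geq5}(1-2/p^2)\approx0.17$.
\end{remark}

\begin{remark}
The conditions (ii)--(iv) of Theorem \ref{bigthm:space} are satisfied by $\delta=1$ for every odd $m$, and by $\delta=3$ for every $m\equiv2\bmod6$. These are the values taken by the two known tight systems. In these two classes the theorem gives no obstruction, but it often determines $V$. For example, a tight system in dimension $119$ would have $V\cong\langle1\rangle^{119}$.
\end{remark}

\end{document}
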